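\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\V}{\mathrm{V}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pc}{\preccurlyeq}
\DeclareMathOperator{\Cu}{Cu}
\newcommand{\tens}{\otimes_{\mathrm{Cu}}}

\begin{document}

\title[Almost algebraic order and almost unperforation]{Almost algebraic order and almost unperforation in Cuntz semigroups: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 06F05. Secondary 06B35, 46L35, 46L80}
\keywords{Cuntz semigroup, tensor product, Jiang-Su algebra}

\begin{abstract}
Let $S$ be an algebraic, almost divisible $\Cu$-semigroup, and let $Z$ be the Cuntz semigroup of the Jiang-Su algebra. We show, straight from the universal property, that $S\tens Z$ is obtained from the compact elements of $S$ by imposing $x\leq y$ whenever $(k+1)x\leq ky$, and then completing. This gives a short, self-contained proof of the theorem of Antoine, Perera and Petzka that links almost algebraic order in $S\tens Z$ to almost unperforation of $S$. Their results on the compact elements and the order of $S\tens Z$ follow from the same formula.
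\end{abstract}

\maketitle

\section*{Introduction}

Tensoring a C*-algebra with the Jiang-Su algebra $\ZZ$ (\cite{JS}) makes its Cuntz semigroup almost unperforated, by a theorem of R\o rdam (\cite{Ror}). The corresponding operation on abstract Cuntz semigroups is $S\mapsto S\tens Z$, where $Z=\Cu(\ZZ)$. It was introduced by Antoine, Perera and Thiel, who proved that $S\cong S\tens Z$ exactly when $S$ is almost unperforated and almost divisible (\cite[Theorem 7.3.11]{APT}).

Every Cuntz semigroup of a C*-algebra satisfies the axiom (O5) of almost algebraic order, so one would like to know whether this operation preserves (O5). Antoine, Perera and Petzka found in \cite{APP} that this forces a strong conclusion. Suppose that $S$ is algebraic and almost divisible, and that its semigroup $S_c$ of compact elements is separative. Their main theorem, \cite[Theorem 6.9]{APP}, says that if $S\tens Z$ satisfies (O5), then $S$ is already almost unperforated and $S\cong S\tens Z$. They also prove, without separativity, that $S\tens Z$ is algebraic, and they describe its order under cancellation and decomposition hypotheses (\cite[Theorems 6.5 and 6.6]{APP}).

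The proof in \cite{APP} has three substantial parts. The first shows that $x\otimes 1\leq y\otimes 1$ implies $nx\leq ny$ for all large $n$. This is done by inductively rewriting a chain of relations in a free semigroup until all denominators are powers of a given prime (\cite[Lemma 5.2]{APP}; for the related technique of inverting primes, see \cite[Sections 7.4 and 7.5]{APT}). The second finds the compact elements of $S\tens Z$ through the construction of the tensor product in the auxiliary category $\mathrm{PreW}$. The third is the absorption theorem of \cite{APT} quoted above.

We replace all three by one elementary computation. Let $\pc$ be the smallest translation invariant preorder on $S_c$ that extends the given order and has $x\pc y$ whenever $(k+1)x\leq ky$ for some $k$. We show in Theorem~\ref{thm:formula} that $S\tens Z$ is the completion of $(S_c,\pc)$, by writing down a map in each direction. The three parts can then be read off. The first has only to be checked on the generating inequalities, where it is obvious. The second holds because a completion is algebraic by construction. The third holds because $\pc$ is the given order when $S_c$ is almost unperforated. The only facts about $\Cu$-semigroups that we take as known are the universal property of the tensor product and the completion by increasing sequences. In particular, we use neither the results of \cite{APP} nor the absorption theorem.

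Several ingredients have appeared before. Lemmas~\ref{lma:between} and~\ref{lma:tensor} are versions of the short estimates in \cite[Lemmas 6.3 and 5.2(1)]{APP}, and $\pc$ is the transitive closure of the relation $\leq_d$ in \cite[Definition 5.6]{APP}. We multiply by real scalars by taking suprema of approximate fractions, as in \cite[Section 7.3]{APT}. Bosa and Vilalta have shown in \cite{BV} that an almost divisible morphism followed by an almost unperforated one factors through the tensor product with $Z$; this is the closest result to ours, and it would supply one of our two maps. The final appeal to (O5) and separativity is the one made in \cite{APP}. What we add is the observation that $\pc$ gives exactly the order of the tensor product, together with a direct proof.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:order} computes $S\tens Z$. In Section~\ref{sec:appl} we deduce the main theorem (Theorem~\ref{thm:main}), followed by the companion results of \cite{APP} for $\Cu$-semigroups and for C*-algebras of real rank zero.

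\section{Preliminaries}
\label{sec:prelim}

This section collects the definitions we need; see \cite{APT} for background. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\begin{pgr}[Positively ordered semigroups]
\label{pgr:pom}
By a semigroup we mean a commutative monoid. It is \emph{positively (pre)ordered} if it carries a translation invariant (pre)order in which $0$ lies below every element. The order is \emph{algebraic} if $x\leq y$ implies $x+z=y$ for some $z$.

Write $x<_sy$ if $(k+1)x\leq ky$ for some $k\in\N$, and $x\leq_py$ if $nx\leq ny$ for all sufficiently large $n$. The set of $n$ with $nx\leq ny$ is closed under addition, so $x\leq_py$ holds as soon as this set contains two consecutive integers. In particular, $x<_sy$ implies $x\leq_py$.

A positively ordered semigroup is \emph{almost unperforated} if $x<_sy$ implies $x\leq y$, and \emph{nearly unperforated} if $x\leq_py$ implies $x\leq y$. It is \emph{almost divisible} if for all $x$ and $n\in\N$ there is $y$ with $ny\leq x\leq(n+1)y$. It is \emph{separative} if $2x=x+y=2y$ implies $x=y$.
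\end{pgr}

\begin{pgr}[The category $\Cu$]
Write $a\ll b$ if every increasing sequence whose supremum dominates $b$ has a term that dominates $a$. A \emph{$\Cu$-semigroup} (\cite{CEI}) is a positively ordered semigroup in which increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, and addition is compatible with $\ll$ and with suprema of increasing sequences. Call a map \emph{continuous} if it preserves the order and such suprema. A \emph{$\Cu$-morphism} is a continuous additive map that preserves $\ll$. Additive maps are always assumed to preserve $0$.

A $\Cu$-semigroup may have the following further properties.
\begin{itemize}
\item (O5): if $a+c\leq b$, $a_0\ll a$ and $c_0\ll c$, then $a_0+w\leq b\leq a+w$ for some $w\geq c_0$. We only use the case $c=0$.
\item (O6): if $a_0\ll a\leq b+c$, then $a_0\leq d+e$ for some $d\leq a,b$ and $e\leq a,c$.
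\item \emph{Weak cancellation}: $a+c\ll b+c$ implies $a\ll b$.
\end{itemize}
As usual, \emph{almost divisibility} of a $\Cu$-semigroup is understood in the following weak sense: given $a_0\ll a$ and $n\in\N$, there is $b$ with $nb\leq a$ and $a_0\leq(n+1)b$.
\end{pgr}

\begin{pgr}[Algebraic $\Cu$-semigroups and completions]
\label{pgr:completion}
An element $x$ of a $\Cu$-semigroup $S$ is \emph{compact} if $x\ll x$. The compact elements form a subsemigroup $S_c$, and $S$ is \emph{algebraic} if each of its elements is the supremum of an increasing sequence in $S_c$. In that case $a\ll b$ means that $a\leq x\leq b$ for some $x\in S_c$.

Let $(M,\pc)$ be a positively preordered semigroup. Add increasing sequences in $M$ termwise, put $(x_n)\leq(y_n)$ if each $x_n$ lies below some $y_m$, and antisymmetrize. The result is an algebraic $\Cu$-semigroup $\gamma(M,\pc)$. Its compact elements are the classes $[x]$ of constant sequences, and $[x]\leq[y]$ if and only if $x\pc y$. If $P$ is a $\Cu$-semigroup, an additive, order-preserving map $f\colon M\to P_c$ induces the $\Cu$-morphism $(x_n)\mapsto\sup_nf(x_n)$. For algebraic $S$, this identifies $\gamma(S_c,\leq)$ with $S$. See \cite[Section 5.5]{APT}.
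\end{pgr}

The following routine facts are in \cite{APT}. We include the proofs.

\begin{lma}
\label{lma:compact}
Let $S$ be an algebraic $\Cu$-semigroup.
\begin{enumerate}[{\rm (i)}]
\item If $x\in S_c$ and $x<_sb$, then $x<_sy$ for some compact $y\leq b$, and likewise for $\leq_p$. Hence $S$ is almost (or nearly) unperforated if and only if $S_c$ is.
\item $S$ is almost divisible if and only if $S_c$ is.
\item If $S$ satisfies {\rm (O5)}, then the order of $S_c$ is algebraic.
\end{enumerate}
\end{lma}
\begin{proof}
An inequality $x\leq a+kb$ with $x$ compact remains true when $b$ is replaced by any large enough compact element below it. This gives the first assertion of (i), and the second follows by taking suprema. For (ii), apply the same remark to $nb\leq x\leq(n+1)b$. For the converse, divide a compact element lying between $a_0$ and $a$. For (iii), let $x\leq y$ in $S_c$. Then (O5) gives $x+w\leq y\leq x+w$, and the remark lets us take $w$ compact.
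\end{proof}

\begin{pgr}[Tensor products with $Z$]
\label{pgr:tensor}
We have $Z=\N_0\sqcup(0,\infty]$, and we write $t'$ for the element of the second part given by $t\in(0,\infty]$. Each part has its usual order and addition, and for $k\in\N_0$,
\[
k+t'=(k+t)',\qquad k\leq t'\iff k<t,\qquad t'\leq k\iff t\leq k\,.
\]
The compact elements are those of $\N_0$, and $s'\ll t'$ if and only if $s<t$.

A \emph{$\Cu$-bimorphism} $\omega\colon S\times Z\to P$ is a map that is additive and continuous in each variable, and satisfies $\omega(a,u)\ll\omega(b,v)$ whenever $a\ll b$ and $u\ll v$. The tensor product comes with a $\Cu$-bimorphism $(a,u)\mapsto a\otimes u$ that is universal: for every $\omega$ as above there is a unique $\Cu$-morphism $\Phi\colon S\tens Z\to P$ with $\Phi(a\otimes u)=\omega(a,u)$ (\cite[Theorem 6.3.3]{APT}).
\end{pgr}

\section{Order in the tensor product with $Z$}
\label{sec:order}

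In this section we compute $S\tens Z$ in terms of the following relation.

\begin{dfn}
For a positively ordered semigroup $M$, let $\pc$ be the smallest translation invariant preorder on $M$ that contains both $\leq$ and $<_s$.
\end{dfn}

\begin{pgr}[Fractions]
To avoid clearing denominators, we use the positively ordered semigroup $M_\Q$ of formal fractions $x/n$, with $x\in M$ and $n\in\N$. Here $x/n\leq y/m$ means that $kmx\leq kny$ for some $k\in\N$, and two fractions are identified if each lies below the other. Fractions are added, and multiplied by positive rationals, in the usual way. Put $\hat x=x/1$. From the definitions,
\begin{equation}
\label{eq:s}
x<_sy\iff \hat x\leq r\hat y\ \text{ for some rational } r\in(0,1)\,.
\end{equation}
\end{pgr}

\begin{lma}
\label{lma:between}
Let $M$ be an almost divisible, positively ordered semigroup. Given $x\in M$ and rationals $0<r<s$, there is $z\in M$ with $r\hat x\leq\hat z\leq s\hat x$.
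\end{lma}
\begin{proof}
For large $n$ there is an integer $k$ with $r(n+1)\leq k\leq sn$. Choose $y$ with $ny\leq x\leq(n+1)y$, and take $z=ky$.
\end{proof}

\begin{lma}
\label{lma:tensor}
Let $S$ be a $\Cu$-semigroup, let $x,z\in S_c$, and let $r>0$ be rational.
\begin{enumerate}[{\rm (i)}]
\item If $r\hat x\leq\hat z$, then $x\otimes r'\leq z\otimes 1$.
\item If $\hat z\leq r\hat x$ and $r<t\leq\infty$, then $z\otimes 1\leq x\otimes t'$.
\item If $z\pc x$, then $z\otimes 1\leq x\otimes 1$.
\end{enumerate}
\end{lma}
\begin{proof}
Suppose that $p\hat x\leq q\hat z$ for positive rationals $p,q$. Choose $n\in\N$ such that $np,nq\in\N$ and $(np)x\leq(nq)z$. Then
\[
x\otimes p'=(np)x\otimes(1/n)'\leq(nq)z\otimes(1/n)'=z\otimes q'\,.
\]
Since $1'\leq1$, this proves (i). For (ii), pick a rational $q>1$ with $qr\leq t$. The same computation, applied to $q\hat z\leq qr\hat x$, gives $z\otimes1\leq z\otimes q'\leq x\otimes(qr)'\leq x\otimes t'$.

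Finally, the relation $z\otimes1\leq x\otimes1$ is a translation invariant preorder containing $\leq$. It contains $<_s$ by \eqref{eq:s} and (ii) with $t=1$. This proves (iii).
\end{proof}

\begin{thm}
\label{thm:formula}
Let $S$ be an algebraic, almost divisible $\Cu$-semigroup. Then there is an isomorphism
\[
S\tens Z\cong\gamma(S_c,\pc)
\]
that sends $x\otimes1$ to $[x]$ for $x\in S_c$. In particular, $S\tens Z$ is algebraic, its compact elements are the $x\otimes1$ with $x\in S_c$, and for $x,y\in S_c$ we have $x\otimes1\leq y\otimes1$ if and only if $x\pc y$.
\end{thm}
\begin{proof}
Put $M=S_c$ and $T=\gamma(M,\pc)$. We construct a $\Cu$-bimorphism $\omega\colon S\times Z\to T$, starting on $M\times Z$.

Let $x\in M$ and $t\in(0,\infty]$, and set
\[
D(x,t)=\{z\in M\mid \hat z\leq r\hat x\text{ for some rational }r\in(0,t)\}\,.
\]
Given any rationals $0<r_1<r_2<\cdots$ with supremum $t$, Lemma~\ref{lma:between} provides elements $z_n\in M$ such that
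\[
r_{2n-1}\hat x\leq\hat z_n\leq r_{2n}\hat x\,.
\]
We say that such a sequence $(z_n)$ \emph{approximates $(x,t)$ along $(r_n)$}. By \eqref{eq:s},
\begin{equation}
\label{eq:cofinal}
z\pc z_n\quad\text{for all }z\in D(x,r_{2n-1})\,.
\end{equation}
So $(z_n)$ is a $\pc$-increasing, cofinal sequence in $D(x,t)$. We may therefore define
\[
\omega(x,k)=[kx]\quad(k\in\N_0),\qquad
\omega(x,t')=\sup\{[z]\mid z\in D(x,t)\}=\sup_n\,[z_n]\,,
\]
where the last expression can be computed from any approximating sequence.

\emph{Additivity.} Let $(z_n)$ approximate $(x,t)$ along $(r_n)$. If $(w_n)$ approximates $(y,t)$ along $(r_n)$, then $(z_n+w_n)$ approximates $(x+y,t)$ along $(r_n)$. If instead $(w_n)$ approximates $(x,s)$ along $(q_n)$, then $(z_n+w_n)$ approximates $(x,t+s)$ along $(r_n+q_n)$. Lastly, $(z_n+kx)$ approximates $(x,t+k)$ along $(r_n+k)$, and the zero sequence approximates $(0,t)$. Thus $\omega$ is additive in each variable.

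\emph{Order.} The set $D(x,t)$ increases with $x$ and with $t$. If $k<t$, then $kx\in D(x,t)$. If $t\leq k$, then $z<_skx$ for all $z\in D(x,t)$, by \eqref{eq:s}. Thus $\omega$ preserves the order in each variable.

\emph{Suprema and $\ll$.} As $D(x,t)=\bigcup_{s<t}D(x,s)$, we have $\omega(x,t')=\sup_{s<t}\omega(x,s')$. An increasing sequence in $Z$ with supremum $t'$ eventually dominates each $s'$ with $s<t$, and one with compact supremum is eventually constant. Hence $\omega(x,\cdot)$ is continuous. Next, $u\ll v$ implies $\omega(x,u)\ll\omega(x,v)$. Indeed, if $u$ or $v$ is compact, then so is its image. Otherwise $u=s'$ and $v=t'$ with $s<t$, and \eqref{eq:cofinal} gives $\omega(x,s')\leq[z_n]\leq\omega(x,t')$ for large $n$.

For $a\in S$, choose an increasing sequence $(x_n)$ in $M$ with supremum $a$, and put $\omega(a,u)=\sup_n\omega(x_n,u)$. Since $(x_n)$ is cofinal among the compact elements below $a$, this is well defined and continuous in $a$. Additivity in each variable and continuity in $u$ pass to the supremum. If $a\ll b$ and $u\ll v$, pick $x\in M$ with $a\leq x\leq b$ to get $\omega(a,u)\leq\omega(x,u)\ll\omega(x,v)\leq\omega(b,v)$. So $\omega$ is a $\Cu$-bimorphism, and it induces a $\Cu$-morphism
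\[
\Phi\colon S\tens Z\to T,\qquad \Phi(x\otimes1)=[x]\,.
\]
In the other direction, $x\otimes 1$ is compact for $x\in M$, so Lemma~\ref{lma:tensor}(iii) and \ref{pgr:completion} give a $\Cu$-morphism
\[
\Psi\colon T\to S\tens Z,\qquad\Psi([x])=x\otimes1\,.
\]
Clearly $\Phi\Psi$ is the identity, and $\Psi\Phi$ fixes $x\otimes k=kx\otimes1$ for $x\in M$ and $k\in\N_0$. If $(z_n)$ approximates $(x,t)$ along $(r_n)$, then Lemma~\ref{lma:tensor} gives
\[
x\otimes r_{2n-1}'\leq z_n\otimes1\leq x\otimes t'\,,
\]
whence $\Psi\Phi(x\otimes t')=\sup_n(z_n\otimes1)=x\otimes t'$. By continuity $\Psi\Phi$ fixes every $a\otimes u$, so it is the identity by the uniqueness in \ref{pgr:tensor}.
\end{proof}

\section{Applications to almost algebraic order}
\label{sec:appl}

Theorem~\ref{thm:formula} contains \cite[Theorem 6.5]{APP}. To obtain the main theorem from it, we need only three properties of $\pc$. The fact about separative semigroups used for the third is classical (see \cite[Section 4.3]{CP}).

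\begin{lma}
\label{lma:pc}
Let $M$ be a positively ordered semigroup, and let $x,y\in M$.
\begin{enumerate}[{\rm (i)}]
\item If $x\pc y$, then $x\leq_py$.
\item If $(k+1)x\pc ky$ for some $k\in\N$, then $x\pc y$.
\item If $M$ is separative and $x\pc y\pc x$, then $x=y$.
\end{enumerate}
\end{lma}
\begin{proof}
(i): The relation $\leq_p$ is a translation invariant preorder containing $\leq$ and $<_s$.

(ii): By (i), $(nk+1)x\leq n(k+1)x\leq nky$ for some $n\in\N$, so $x<_sy$.

(iii): Suppose first that $2x=2y$ and $3x=3y$. Then $u=2x$ and $v=x+y$ satisfy $2u=u+v=2v$, so $u=v$. Thus $2x=x+y=2y$, and $x=y$. In general, (i) gives $nx=ny$ for all large $n$. If $x\neq y$, let $m$ be the largest integer with $mx\neq my$. The first case, applied to $mx$ and $my$, gives a contradiction.
\end{proof}

The following is \cite[Theorem 6.9]{APP}, with the slight addition that (iv) implies (ii) without (O5).

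\begin{thm}
\label{thm:main}
Let $S$ be an algebraic, almost divisible $\Cu$-semigroup such that $S_c$ is separative. Among the conditions
\begin{enumerate}[{\rm (i)}]
\item $S\tens Z$ satisfies {\rm (O5)},
\item $S_c$ is almost unperforated,
\item $S$ is almost unperforated,
\item $S\cong S\tens Z$,
\end{enumerate}
we have {\rm (i)}$\implies${\rm (ii)}$\iff${\rm (iii)}$\iff${\rm (iv)}. When $S$ satisfies {\rm (O5)}, all four are equivalent.
\end{thm}
\begin{proof}
Identify $S\tens Z$ with $T=\gamma(S_c,\pc)$ by Theorem~\ref{thm:formula}.

(i)$\implies$(ii): If $x<_sy$ in $S_c$, then $[x]\leq[y]$. By Lemma~\ref{lma:compact}(iii), $[x+z]=[y]$ for some $z\in S_c$. By Lemma~\ref{lma:pc}(iii), $x+z=y$, so $x\leq y$.

(ii)$\iff$(iii): This is Lemma~\ref{lma:compact}(i).

(ii)$\implies$(iv): In this case $\pc$ equals $\leq$, so $T=\gamma(S_c,\leq)\cong S$.

(iv)$\implies$(ii): We have $S_c\cong T_c$, which is almost unperforated by Lemma~\ref{lma:pc}(ii).

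If $S$ satisfies (O5), then (iv) trivially implies (i).
\end{proof}

Next we recover \cite[Theorem 6.6]{APP}. Its hypotheses make $\pc$ equal to $\leq_p$, by a shortened form of the argument in \cite[Lemma 5.7]{APP}.

\begin{thm}
\label{thm:order}
Let $S$ be an algebraic, almost divisible $\Cu$-semigroup with {\rm (O5)}, {\rm (O6)} and weak cancellation.
\begin{enumerate}[{\rm (i)}]
\item For $a,b\in S$, we have $a\otimes1\leq b\otimes1$ if and only if $a_0\leq_pb$ for all $a_0\ll a$.
\item $S\tens Z$ has weak cancellation and is nearly unperforated.
\end{enumerate}
\end{thm}
\begin{proof}
The order of $S_c$ is algebraic, and weak cancellation allows us to cancel common summands in inequalities in $S_c$. Let $x\leq_py$ in $S_c$. Choose $n\in\N$ and $z\in S_c$ with $nx+z=ny$ and $(n+1)x\leq(n+1)y$. Then $(n+1)x\leq nx+y+z$, so $x\leq y+z$. By (O6), $x\leq d+z$ for some $d\leq x,y$, and we may take $d$ compact because $x$ is. Write $x=d+x_1$ and $y=d+y_1$ in $S_c$. Cancelling gives $x_1\leq z$ and $nx_1+z=ny_1$. Hence $x_1<_sy_1$, and so $x\pc y$. With Lemma~\ref{lma:pc}(i) and Theorem~\ref{thm:formula}, this identifies $S\tens Z$ with $T=\gamma(S_c,\leq_p)$.

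(i): It follows that $a\otimes1\leq b\otimes1$ if and only if each compact $x\leq a$ satisfies $x\leq_py$ for some compact $y\leq b$. By Lemma~\ref{lma:compact}(i), this is the stated condition.

(ii): In $S_c$, the relation $x+z\leq_py+z$ implies $x\leq_py$, so we can also cancel in $T_c$. If $a+c\ll b+c$ in $T$, then $a+c\leq y+z$ for some compact $y\leq b$ and $z\leq c$. Every compact $x\leq a$ satisfies $x+z\leq y+z$, hence $x\leq y$. Thus $a\leq y\ll b$.

Now suppose that $nx\leq_pny$ and $(n+1)x\leq_p(n+1)y$ in $S_c$. For large $j$, we have $mx\leq my$ both for $m=(j+1)n+j(n+1)$ and for $m=jn+(j+1)(n+1)$. These integers are consecutive, so $x\leq_py$. Thus $T_c$ is nearly unperforated, and so is $T$ by Lemma~\ref{lma:compact}(i).
\end{proof}

\begin{pgr}[C*-algebras of real rank zero]
\label{pgr:rr0}
The Cuntz semigroup of a C*-algebra $A$ satisfies (O5) and (O6), and it has weak cancellation if $A$ has stable rank one (\cite{RW}, \cite{Rob}, \cite[Chapter 4]{APT}). If $A$ has real rank zero, each element of $\Cu(A)$ is the supremum of an increasing sequence of classes of projections, so $\Cu(A)$ is algebraic (\cite{CEI}). If $A$ is stably finite, $\Cu(A)_c$ is the Murray-von Neumann semigroup $\V(A)$ (\cite{BC}).

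Hence, if $A$ is stably finite of real rank zero and $\V(A)$ is separative and almost divisible, the four conditions of Theorem~\ref{thm:main} are equivalent for $S=\Cu(A)$. This is \cite[Corollary 6.10]{APP}.
\end{pgr}

We end with the simple case, \cite[Corollary 6.12]{APP}. Its last condition involves the algebra $A\otimes\ZZ$ itself, so here, as in \cite{APP}, we need known results on C*-algebras.

\begin{cor}
For a simple C*-algebra $A$ that has real rank zero and stable rank one, and is not of type I, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Cu(A)\tens Z$ satisfies {\rm (O5)};
\item $\V(A)$ is almost unperforated;
\item $\Cu(A)$ is almost unperforated;
\item $\Cu(A)\cong\Cu(A)\tens Z$;
\item $\Cu(A)\cong\Cu(A\otimes\ZZ)$.
\end{enumerate}
\end{cor}
\begin{proof}
Passing to a corner, we may assume that $A$ is unital. The semigroup $\V(A)$ is cancellative. By \cite[Proposition 5.3]{PR}, for each $n$ every $x\in\V(A)$ can be written as $ny+(n+1)z$, and then $n(y+z)\leq x\leq(n+1)(y+z)$. So (i)--(iv) are equivalent by \ref{pgr:rr0}. Put $B=A\otimes\ZZ$. Then $\Cu(B)$ is almost unperforated (\cite[Theorem 4.5]{Ror}), so (v) implies (iii).

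Assume (ii), and let $U=M_{2^\infty}$. Since $\ZZ\otimes U\cong U$ (\cite{JS}), the algebra $B\otimes U\cong A\otimes U$ has real rank zero and stable rank one. Thus $B$ is finite. Being also simple, unital and $\ZZ$-stable, it has stable rank one (\cite[Theorem 6.7]{Ror}). If $nx+z=ny$ in $\V(A)$ with $z\neq0$, then $x\leq kz$ for some $k$ by simplicity, so $(kn+1)x\leq kny$ and $x\leq y$. Hence $\K_0(A)$ is weakly unperforated. For simple unital $A$, this implies that $\K_0(A)\to\K_0(B)$ is an order-isomorphism (\cite[Theorem 1]{GJS}). Therefore $\V(A)\cong\V(B)$.

By \ref{pgr:completion}, it remains to show that $\Cu(B)$ is algebraic. So let $a\ll b$ in $\Cu(B)$, with $b$ not compact; we look for a compact element between them. First, every $c\ll b$ satisfies $c<_sb$. Indeed, take $c\ll d\ll b$ and, by (O5), $w$ with $c+w\leq b\leq d+w$. Then $w\neq0$, so $c\leq kw$ for some $k$ by simplicity, and $(k+1)c\leq kb$. Applying this to some $c$ with $a\ll c\ll b$ gives $(k+1)a\ll kb$. We can therefore find
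\[
a<_sc_0\ll c_1\ll c_2<_sb\,.
\]
As $B\otimes U$ has real rank zero, the class of some projection lies between the images of $c_1$ and $c_2$ in $\Cu(B\otimes U)$. This class comes from a projection over some $B\otimes M_{2^j}$. By continuity of $\Cu$ (\cite[Theorem 2]{CEI}), $\Cu(B\otimes U)$ is the limit of copies of $\Cu(B)$ under multiplication by $2$. Hence $2^mc_0\leq x\leq2^mc_2$ for some $m$ and some $x\in\V(B)$.

Put $v=2^{-m}\hat x$ in $\Cu(B)_\Q$. By \eqref{eq:s}, there is a rational $r\in(0,1)$ with $\hat a\leq rv$ and $v\leq r\hat b$. Choose a rational $s\in(1,1/r)$. Lemma~\ref{lma:between}, applied to $\V(B)\cong\V(A)$, gives $z\in\V(B)$ with $v\leq\hat z\leq sv$. Then $a<_sz<_sb$, and so $a\leq z\leq b$.
\end{proof}

\end{document}
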